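\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\V{\mathbb{V}}
\def\K{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\eps{\varepsilon}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\bb{\mathbf{b}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Deciding the integrability of differential-algebraic Pfaffian systems with $n$ prolongations and in time $(nd)^{O(n)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
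\maketitle

\begin{abstract}
We show that the integrability of a differential-algebraic Pfaffian system of degree $d$ in $n$ unknowns can be read off its first $n$ prolongations, without computing radicals. This gives a deterministic decision method whose cost is $(nd)^{O(n)}$ times a polynomial in the input length, in place of the triple exponential bound of D'Alfonso, Jeronimo and Solern\'o. It also gives a polynomial-time reduction to approximate polynomial satisfiability. Under the Exponential Time Hypothesis the exponent is optimal up to a constant factor, already for quadratic ordinary systems.
\end{abstract}

\section{Introduction}

Consider independent variables $\x=x_1,\dots,x_m$ and differential unknowns $\y=y_1,\dots,y_n$. A \emph{differential-algebraic Pfaffian system} has the form
\begin{equation}\label{system}
\Sigma=\left\{\begin{array}{ll}
\dfrac{\partial y_i}{\partial x_j}=f_{ij}(\x,\y), & 1\le i\le n,\ 1\le j\le m,\\[3mm]
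g_k(\x,\y)=0, & 1\le k\le s,
\end{array}\right.
\end{equation}
with $f_{ij},g_k\in\C[\x,\y]$. It is \emph{integrable} if it has an analytic solution on some nonempty open subset of $\C^m$, and \emph{autonomous} if $\x$ does not occur in the $f_{ij}$ and $g_k$. Throughout, $d\ge2$ bounds the degrees of these polynomials in $\y$.

The theorem of Frobenius settles the case in which $s=0$ and a solution is required through every point. When one solution is enough, the constraints and the compatibility conditions must be differentiated repeatedly, and the difficulty is to know when to stop. D'Alfonso, Jeronimo and Solern\'o \cite{DJS} alternate differentiations with the computation of radicals. After at most $m+n+1$ rounds they reach a variety $\V_\infty$ that is nonempty exactly when $\Sigma$ is integrable. Their algorithm has complexity $(nm\sigma d)^{2^{O((n+m)^3)}}$, where $\sigma=\max\{1,s\}$ and $d$ is the total degree.

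Multiplicity estimates offer another route. Gabrielov \cite{Gab} bounded the order of vanishing of a polynomial on a trajectory by a single exponential; see \cite{Bin1} for refinements. Gabrielov and Khovanskii \cite[Theorem 4]{GK} showed that, for $s=0$, the union of the graphs of the solutions is cut out by equations of degree $((n+m)d)^{O(n)}$, again with $d$ the total degree. Along this route one differentiates exponentially many times and then solves equations of exponential degree. In the autonomous case it leads to running times $(nd)^{O(n^2)}$, the best bound that we could extract from the literature. Binyamini \cite{Bin2} uses flat limits of perturbed systems to prove B\'ezout-type bounds for differential equations, with constants that grow like $n^{O(n^2)}$. Problems with a prescribed initial value are studied by Clemente \cite{Cle1,Cle2}.

\medskip

In this paper we differentiate only $n$ times. Let $I_k\subseteq\C(\x)[\y]$ be the ideal generated by the total derivatives of order at most $k$ of the constraints and of the compatibility conditions (Section \ref{sec:notation}). Its \emph{normal cone} $C_k=\Spec\bigoplus_{j\ge0}I_k^j/I_k^{j+1}$ is empty or has pure dimension $n$ over $\C(\x)$. The inclusion $I_{n-1}\subseteq I_n$ induces a morphism $C_n\to C_{n-1}$.

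\begin{theorem}\label{thm:criterion}
The system $\Sigma$ is integrable if and only if the image of $C_n\to C_{n-1}$ has dimension $n$. More precisely, $\V_\infty$ is the closure of the projection to $\y$-space of those components of $C_n$ whose image has dimension $n$.
\end{theorem}

The number $n$ cannot be lowered (Example \ref{ex:sharp}). Since the generators of $I_n$ have degree at most $(n+2)d$, the criterion can be tested quickly. Below, $L\ge nm+s$ is the length of the input.

\begin{theorem}\label{thm:decision}
\begin{enumerate}
\item[(a)] Let $\Sigma$ be any system \eqref{system}, given by a division-free straight-line program with complex constants. Its integrability can be decided deterministically with $L^{O(1)}(nd)^{O(n)}$ arithmetic operations and equality tests.
\item[(b)] Let $\Sigma$ be autonomous with integer coefficients, given by lists of monomials of total bit length $L$. A deterministic Turing machine decides its integrability, and computes $\dim\V_\infty$, in time $L^{O(1)}(nd)^{O(n)}$.
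\item[(c)] For arbitrary systems given by straight-line programs over $\Z$, integrability reduces in deterministic polynomial time to approximate polynomial satisfiability. Hence it belongs to $\exists\R$ and to the counting hierarchy.
\end{enumerate}
\end{theorem}

In (a) the dependence on $m$ is polynomial, even for non-autonomous systems. Part (b) extends to such systems by the reduction in \cite[Section 2.3]{DJS}, with $n+m$ in place of $n$ and with $d$ the total degree.

Quadratic algebraic systems can be decided in time $L^{O(1)}2^{O(n)}$, so one might hope to replace $(nd)^{O(n)}$ by $d^{O(n)}$. This fails under the Exponential Time Hypothesis (ETH).

\begin{theorem}\label{thm:lower}
Assume ETH. There is a constant $c>0$ such that the problem in Theorem \ref{thm:decision}(b) cannot be solved in time $L^{O(1)}(nd)^{cn}$, even for $m=1$ and $d=2$.
\end{theorem}

Unconditionally, the largest possible degree of $\V_\infty$ for an autonomous system is also $(nd)^{\Theta(n)}$ (Proposition \ref{prop:degree} and Remark \ref{rem:components}). One question is left open. Polynomial consistency is the case $f_{ij}=0$, so integrability lies between exact and approximate polynomial satisfiability. We do not know whether it is polynomial-time equivalent to either of them.

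\medskip

Section \ref{sec:criterion} sets up the prolongation ideals and their Rees valuations and proves Theorem \ref{thm:criterion}. Section \ref{sec:quant} collects the algorithmic tools, proves the three parts of Theorem \ref{thm:decision}, and ends with the degree bound and Theorem \ref{thm:lower}.

\section{A valuative criterion for integrability}\label{sec:criterion}

The idea is to relax each equation $a=0$ to $a=O(\eps)$, in the spirit of the perturbations in \cite{Gab,Bin2}. The generic ways of satisfying the relaxed equations are described by valuations. We show that the invariance of such a valuation under the total derivatives is a first-order condition, and that $n$ prolongations find all the invariant ones.

\subsection{Notation and prolongation ideals}\label{sec:notation}

Put $\Bbbk=\C(\x)$ and $R=\Bbbk[\y]$. For autonomous systems one may take $\Bbbk=\C$ instead, and we do so in statements restricted to that case. Dimensions, transcendence degrees and algebraic independence are taken over $\Bbbk$ unless another field is named. The total derivatives are
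\[
D_j=\frac{\partial}{\partial x_j}+\sum_{i=1}^n f_{ij}\frac{\partial}{\partial y_i},
\qquad\text{with}\qquad
[D_j,D_l]=\sum_{i=1}^n\,(D_jf_{il}-D_lf_{ij})\frac{\partial}{\partial y_i}.
\]
Let $a_1,\dots,a_r$ be the list of all the $g_k$ and all the \emph{compatibility conditions} $D_jf_{il}-D_lf_{ij}$. Define
\[
U_k=\{D_{j_1}\cdots D_{j_l}a_i:\ 0\le l\le k\},\qquad I_k=(U_k)\subseteq R,\qquad I_\infty=\bigcup_kI_k .
\]
The elements of $U_k$ have degree at most $e_k:=2d-1+k(d-1)\le(k+2)d$ in $\y$. We have $D_jI_k\subseteq I_{k+1}$ and $[D_j,D_l]R\subseteq I_0$.

Let $\V_\infty\subseteq\mathbb{A}^n_\Bbbk$ be the zero set of $I_\infty$. The radical of $I_\infty$ is the smallest radical ideal that contains $I_0$ and is stable under the $D_j$. So $\V_\infty$ is the variety of \cite{DJS} in the autonomous case, and its generic fibre over $\x$-space in general. The next lemma is known (see \cite[Theorem 1]{DJS}); we include a short proof.

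\begin{lemma}\label{lem:basic}
The system $\Sigma$ is integrable if and only if $\V_\infty\neq\emptyset$. If $\Sigma$ is autonomous, $\V_\infty$ is the set of values taken by its solutions.
\end{lemma}

\begin{proof}
If $\gamma$ is a solution, the substitution $h\mapsto h(\x,\gamma(\x))$ turns $D_j$ into $\partial/\partial x_j$ and kills the $a_i$. Hence it kills $I_\infty$.

Conversely, suppose that $J=I_\infty\cap\C[\x,\y]$ is proper, and let $(\x^0,\y^0)$ be any zero of $J$. The $D_j$ act on $\C[\x,\y]/J$ and commute there. Therefore
\[
h\longmapsto\sum_\alpha (D^\alpha h)(\x^0,\y^0)\,\frac{(\x-\x^0)^\alpha}{\alpha!}
\]
is a ring homomorphism that kills $J$, fixes $\x$, and turns $D_j$ into $\partial/\partial x_j$. The images of the $y_i$ form a formal solution through $(\x^0,\y^0)$. It converges, because $D^\alpha y_i$ has degree $O(|\alpha|)$ and the absolute values of its coefficients add up to at most $c^{|\alpha|}|\alpha|!$ for a constant $c$.
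\end{proof}

For $\lambda\in\C^m$ write $D_\lambda=\sum_j\lambda_jD_j$.

\begin{lemma}\label{lem:directional}
The ideal $I_k$ is generated by the polynomials $D_\lambda^la_i$ with $l\le k$ and $\lambda\in\C^m$.
\end{lemma}

\begin{proof}
Since $[D_j,D_l]R\subseteq I_0$, exchanging two adjacent factors in $D_{j_1}\cdots D_{j_k}a_i$ changes it by an element of $I_{k-2}$. So $D_\lambda^ka_i\equiv\sum_{|\alpha|=k}\frac{k!}{\alpha!}\lambda^\alpha D^\alpha a_i$ modulo $I_{k-1}$. Interpolate in $\lambda$ and use induction on $k$.
\end{proof}

\subsection{Rees valuations and frames}\label{sec:frames}

Adjoin an indeterminate $\eps$, put $\K=\Bbbk(\y,\eps)$, and extend the $D_j$ to $\K$ by $D_j\eps=0$. Set
\[
A_{-1}=R[\eps],\qquad A_k=R[\eps,\,I_k/\eps]\quad(0\le k\le\infty).
\]
These are finitely generated domains of dimension $n+1$ with fraction field $\K$. They form an increasing chain, and $D_jA_k\subseteq A_{k+1}$. For $k\ge0$ we have $A_k/\eps A_k=\bigoplus_jI_k^j/I_k^{j+1}$, so that $C_k=\Spec A_k/\eps A_k$.

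By a \emph{valuation} we mean a valuation $v:\K\to\Q\cup\{\infty\}$ that is trivial on $\Bbbk$ and has $v(\eps)=1$. Its ring is $\cO_v$, its residue field is $\kappa_v$, and a bar denotes residues. If $z_1,\dots,z_l\in\cO_v$ have algebraically independent residues, then $v(P(z_1,\dots,z_l,\eps))=\ord_\eps P$ for every polynomial $P$ over $\Bbbk$. In particular $z_1,\dots,z_l,\eps$ are algebraically independent, and $l\le n$.

\begin{definition}
A valuation $v$ is a \emph{Rees valuation of $I_k$} if $A_k\subseteq\cO_v$ and the image $\overline{A_k}\subseteq\kappa_v$ has transcendence degree $n$. Its \emph{centre} $W_v\subseteq\mathbb{A}_\Bbbk^n$ is defined by the prime ideal $\{h\in R:v(h)>0\}$.
\end{definition}

This is the usual notion (see \cite[Chapter 10]{SH}), extended to $\K$. For such a $v$, the kernel of $A_k\to\kappa_v$ is a minimal prime of $\eps A_k$. It defines a component of $C_k$ whose projection is dense in $W_v$. Every component of $C_k$ arises in this way: localize the normalization of $A_k$ at a prime lying over the corresponding minimal prime. Finally, $R/I_k$ is a subring of $A_k/\eps A_k$, so every component of the zero set of $I_k$ is the centre of a Rees valuation of $I_k$.

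To compute with these valuations we use Puiseux series. Let $\bb=b_1,\dots,b_n$ be indeterminates, and let $\cP$ be the field of Puiseux series in $\eps$ over an algebraic closure of $\Bbbk(\bb)$.

\begin{definition}
A \emph{frame} is a tuple $\z=(z_1,\dots,z_n)$ of elements of $R[\eps,\eps^{-1}]$ with $\det(\partial\z/\partial\y)\neq0$. A \emph{branch} of $\z$ is a solution $\eta\in\cP^n$ of $\z(\eta,\eps)=\bb$.
\end{definition}

By the Jacobian criterion, $\z$ is a frame exactly when $\z,\eps$ is a transcendence basis of $\K$. If $\eta$ is a branch, the field $\Bbbk(\eta,\eps)$ contains $\bb$, so the substitution $\y\mapsto\eta$ embeds $\K$ into $\cP$. Thus the branches correspond to the embeddings that extend $\z\mapsto\bb$. The Jacobian determinant vanishes at none of them. By B\'ezout's inequality their number is
\begin{equation}\label{bezout}
[\K:\Bbbk(\z,\eps)]\le\prod_i\deg_\y z_i .
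\end{equation}
We call the valuations $h\mapsto\ord h(\eta,\eps)$ \emph{the valuations of the frame}. By the extension theorem for valuations \cite[II.8.1]{Neu}, they are exactly the valuations for which the $z_i$ lie in $\cO_v$ and have algebraically independent residues.

The following observation is close to Seidenberg's theorem on derivations and integral closure \cite{Sei}.

\begin{lemma}\label{lem:stable}
Let $v$ be a valuation of a frame $\z$. If $D_jz_i\in\cO_v$ for all $i,j$, then $v(D_jh)\ge v(h)$ for all $h\in\K$ and all $j$.
\end{lemma}

\begin{proof}
View $\K$ as a subfield of $\cP$ through a branch defining $v$. The derivations $\partial/\partial x_j$ and $\partial/\partial b_i$ of $\Bbbk(\bb)$ extend to its algebraic closure. They act on $\cP$ coefficientwise and do not lower the order. The two derivations
\[
D_j\qquad\text{and}\qquad\frac{\partial}{\partial x_j}+\sum_i(D_jz_i)\frac{\partial}{\partial b_i}
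\]
from $\K$ to $\cP$ agree on $\Bbbk(\z,\eps)$, hence on its algebraic extension $\K$. The second one does not lower the order.
\end{proof}

\subsection{The criterion}

\begin{proposition}\label{prop:key}
\begin{enumerate}
\item[(i)] A Rees valuation $v$ of $I_k$ with $A_{k+1}\subseteq\cO_v$ is a Rees valuation of $I_\infty$.
\item[(ii)] Let $v$ be a Rees valuation of $I_\infty$ whose centre has codimension $c$. Then $\overline{A_{c-1}}$ has transcendence degree $n$. In particular, $v$ is a Rees valuation of $I_{n-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Choose $z_1,\dots,z_n\in A_k$ with algebraically independent residues. Then $D_jz_i\in A_{k+1}\subseteq\cO_v$, and Lemma \ref{lem:stable} applies. As $v(a_i)\ge1$, all derivatives of the $a_i$ have value at least $1$. Hence $A_\infty\subseteq\cO_v$.

(ii) Since $D_jA_\infty\subseteq A_\infty$, Lemma \ref{lem:stable} applies to a frame chosen in $A_\infty$ with algebraically independent residues. So the $D_j$ preserve $\cO_v$ and its maximal ideal, and they induce derivations of $\kappa_v$.

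For $k\ge-1$ let $F_k\subseteq\kappa_v$ be the field of elements algebraic over $\overline{A_k}$. Differentiating minimal polynomials gives $D_jF_k\subseteq F_{k+1}$. Suppose that $F_{k-1}=F_k$ for some $k\ge0$. Then $F_k$ is stable under the $D_j$. It contains $\overline{R}$ and the residues of the $a_i/\eps$, so it contains $\overline{A_\infty}$ and has transcendence degree $n$.

Consequently, in the chain $F_{-1}\subseteq F_0\subseteq\cdots$ the transcendence degree increases at every step until it reaches $n$. It starts at $\dim W_v=n-c$, so it equals $n$ at $F_{c-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The component of $C_n$ defined by a Rees valuation $v$ of $I_n$ has an $n$-dimensional image in $C_{n-1}$ exactly when $\overline{A_{n-1}}$ has transcendence degree $n$. By Proposition \ref{prop:key}, the valuations with this property are exactly the Rees valuations of $I_\infty$. Their centres lie in $\V_\infty$ and include all its components. Lemma \ref{lem:basic} finishes the proof.
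\end{proof}

\begin{example}
Take $y_1'=1$, $y_2'=y_1^k$ and $y_2=0$, with $k\ge2$. Here $I_l=(y_2,y_1^{k+1-l})$ for $1\le l\le k+1$, so the contradiction $1=0$ appears only after $k+1$ differentiations. The criterion needs two. As a set, $C_1$ is a plane with coordinates $y_2/\eps$ and $y_1^k/\eps$. The second coordinate equals $y_1\cdot(y_1^{k-1}/\eps)$, which vanishes at all points of $C_2$. So the image of $C_2$ is only a line.
\end{example}

\begin{example}\label{ex:sharp}
Take $y_i'=y_{i+1}$ for $i<n$, $y_n'=c$ and $y_1=0$. The ideals $I_0,\dots,I_{n-1}$ do not depend on $c\in\C$, but the system is integrable only for $c=0$. These ideals therefore do not determine integrability.
\end{example}

\section{Quantitative results}\label{sec:quant}

In this section we turn the criterion into algorithms, and then show that their exponent cannot be improved in general. We write $e=e_n\le(n+2)d$.

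\subsection{Tools from algebraic complexity and real geometry}

The first tool is the Witness Theorem of Blum, Cucker, Shub and Smale \cite[Chapter 7]{BCSS}.

\begin{proposition}\label{prop:witness}
Let $F\in\Z[c_1,\dots,c_p,t_1,\dots,t_l]$ be given by a division-free straight-line program of length $\Lambda\ge p+l$. For $c\in\C^p$, one can decide deterministically whether $F(c,\cdot)$ is the zero polynomial with $\Lambda^{O(1)}$ arithmetic operations and equality tests.
\end{proposition}

Indeed, let $\log_2N$ be an integer exceeding a suitable fixed polynomial in $\Lambda$. The theorem says that, if $F(c,\cdot)\ne0$, then $F(c,w,w^N,\dots,w^{N^{l-1}})\ne0$ for some $w\in\{2^N,c_1^N,\dots,c_p^N\}$. It is stated for algebraic $c$, but it is a first-order assertion and so holds over $\C$. The numbers involved are huge, which is why Theorem \ref{thm:decision}(b) needs a separate argument.

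The second tool is effective quantifier elimination over $\R$ \cite[Theorems 14.14 and 14.16]{BPR}.

\begin{proposition}\label{prop:real}
Consider a prenex formula with $l$ free variables and at most four blocks of quantifiers, of sizes $k_i$. Suppose it involves $t$ integer polynomials of degree at most $\delta\ge2$ and bit size at most $\tau$. Put $N=(l+1)\prod(k_i+1)$. An equivalent quantifier-free formula, with polynomials of degree $(t\delta)^{O(N)}$ and bit size $\tau(t\delta)^{O(N)}$, can be computed in time $\tau^{O(1)}(t\delta)^{O(N)}$.
\end{proposition}

We need two standard consequences for a set $S\subseteq\R^k$ defined by a conjunction of sign conditions on such polynomials. Here $B=((t+k)\delta)^{O(k)}$.
\begin{itemize}
\item[(R1)] If $S$ is finite, its points have norm at most $2^{\tau B}$, and $\#S$ can be computed in time $\tau^{O(1)}B$.
\item[(R2)] If $S$ is defined by strict inequalities $P_i>0$, then in time $\tau^{O(1)}B$ one can find a rational point of $S$ or certify that $S=\emptyset$.
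\end{itemize}
For (R1), project $S$ by the coordinates and by the forms $\sum_ij^iX_i$ with $j\le k(\#S)^2$, one of which separates its points. For (R2), elimination shows that a nonempty $S$ has a point of norm at most $2^{\tau B}$ where all $P_i\ge2^{-\tau B}$. Bisection approximates such a point to the required precision.

Finally, we use the following form of Gauss's lemma.
\begin{itemize}
\item[(G)] Let $P=c\prod_i(T-r_i)$ over a valued field, and suppose that the least valuation of a coefficient of $P$ is $0$. Then the reduction of $P$ is a nonzero multiple of $\prod(T-\bar r_i)$, the product being taken over the roots of nonnegative valuation.
\end{itemize}

\subsection{A test with a single frame}

\begin{definition}
Let $\z$ be a frame and $z_0\in R[\eps,\eps^{-1}]$. The pair $(z_0,\z)$ is \emph{accepted} if $v(z_0)\ge0$ for some valuation $v$ of the frame.
\end{definition}

Suppose that $z_0,\dots,z_n$ lie in $\C[\x,\y,\eps^{-1}]$ and have degree at most $e$ in $\y$. Let $Q\in\C[\x,T_0,\dots,T_n,\eps]$ be the irreducible polynomial with $Q(\x,z_0,\z,\eps)=0$. Put $Q_0=Q|_{\eps=0}$, which is nonzero because $Q$ is irreducible and involves $T_0$.

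\begin{lemma}\label{lem:Q}
We have $\deg_{T_0}Q\le e^n$, and $(z_0,\z)$ is accepted if and only if $Q_0$ involves $T_0$. The zeros of $Q_0$ are the limits of $(\x,z_0,\z)$ along sequences of complex points $(\x,\y,\eps)$ with $0\ne\eps\to0$.
\end{lemma}

\begin{proof}
The roots of $Q(\x,T_0,\bb,\eps)$ in $\cP$ are the values of $z_0$ at the branches. The first two assertions follow from \eqref{bezout} and (G). The image of $(\x,\y,\eps)\mapsto(\x,z_0,\z,\eps)$ is constructible and Zariski dense in $\{Q=0\}$, so it is also dense for the Euclidean topology. This gives the last assertion.
\end{proof}

For a vector $\pi=(c,\beta,\lambda)$ of complex parameters, put
\[
\zeta_k(\pi)=\sum_{l=1}^nc_ly_l+\frac1\eps\sum_{l=0}^k\sum_{i=1}^r\beta_{li}\,D_\lambda^la_i .
\]
By Lemma \ref{lem:directional}, the values of $\zeta_k$ generate the $\Bbbk[\eps]$-algebra $A_k$. Given $\boldsymbol\pi=(\pi_0,\dots,\pi_n)$, we set
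\begin{equation}\label{generic}
z_0=\zeta_n(\pi_0),\qquad z_i=\zeta_{n-1}(\pi_i)\quad(1\le i\le n).
\end{equation}
These have division-free straight-line programs of length $L^{O(1)}$ in $\x,\y,\eps^{-1},\boldsymbol\pi$. To see this, start from a program for the $f_{ij}$ and $a_i$. Compute $D_\lambda^l$ of each of its nodes for $l=1,\dots,n$ in turn, using Leibniz's formula and $D_\lambda^ly_i=\sum_j\lambda_jD_\lambda^{l-1}f_{ij}$.

\begin{lemma}\label{lem:generic}
There is a nonempty Zariski open set of $(\pi_1,\dots,\pi_n)$, and for each of its points a nonempty Zariski open set of $\pi_0$, with the following property: $\z$ is a frame, and $(z_0,\z)$ is accepted if and only if $\Sigma$ is integrable.
\end{lemma}

\begin{proof}
The choice $\z=\y$ is possible, so $\z$ is a frame for generic parameters.

Suppose that $\Sigma$ is integrable, and take a Rees valuation $v$ of $I_\infty$. By Proposition \ref{prop:key}(ii), some $n$ values of $\zeta_{n-1}$ have algebraically independent residues. The form $d\bar z_1\wedge\dots\wedge d\bar z_n\in\Omega^n_{\kappa_v/\Bbbk}$ depends polynomially on the parameters, so it is nonzero on a nonempty open set. There $v$ is a valuation of the frame, and $v(z_0)\ge0$ for every $\pi_0$.

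Suppose that $\Sigma$ is not integrable, and fix the frame. By Proposition \ref{prop:key}(i), none of its finitely many valuations satisfies $A_n\subseteq\cO_v$. For each of them, the condition $v(\zeta_n(\pi_0))\ge0$ is linear in $\zeta_n(\pi_0)$ and fails for some $\pi_0$. It therefore defines a proper algebraic set.
\end{proof}

\subsection{A decision method over the complex numbers}

One characteristic polynomial decides integrability. The deformation that we use is of the kind found in \cite{Can}.

\begin{proof}[Proof of Theorem \ref{thm:decision}(a)]
Write $\theta=1/\eps$, take $z_0,\dots,z_n$ as in \eqref{generic} with indeterminate $\boldsymbol\pi$, and let $\mu$ be a new variable. Consider the equations
\begin{equation}\label{deformed}
y_i^{e+1}=\mu\,(z_i-b_i),\qquad 1\le i\le n .
\end{equation}
They define a free algebra over $\C[\x,\boldsymbol\pi,\bb,\theta,\mu]$, with basis the monomials $\y^\alpha$ in which all $\alpha_i\le e$. Let $\chi(T)$ be the characteristic polynomial of multiplication by $z_0$. View it as a polynomial in $\mu,\theta,T$, ordered lexicographically with $\mu>\theta>T$.

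\medskip\noindent\textbf{Claim.} \emph{$\Sigma$ is integrable if and only if the leading monomial of $\chi$ involves $T$.}

\medskip\noindent\emph{Proof of the claim.}
Specialize $(\pi_1,\dots,\pi_n)$ and then $\pi_0$ generically, so that Lemma \ref{lem:generic} applies and the leading monomial of $\chi$ is unchanged. Then $\chi=\prod_\xi(T-z_0(\xi))$, where $\xi$ runs with multiplicities over the solutions of \eqref{deformed} in Puiseux series in $1/\mu$ over $\cP$.

These solutions do not depend on $\pi_0$, and each $y_l$ is a value of $\zeta_n$. So, for generic $\pi_0$, the series $z_0(\xi)$ has a pole at $\mu=\infty$ whenever a coordinate of $\xi$ has one. Dividing \eqref{deformed} by $\mu$ shows that each solution without a pole tends to a branch of $\z$. Every branch is such a limit by Hensel's lemma, since the Jacobian determinant does not vanish there.

By (G), the leading coefficient of $\chi$ in $\mu$ is $c\prod_\eta(T-z_0(\eta))^{m_\eta}$, where $\eta$ runs over all branches, $m_\eta\ge1$, and $c\ne0$ is free of $T$. By (G) again, the leading coefficient in $\theta$ of this polynomial involves $T$ exactly when $\ord z_0(\eta)\ge0$ for some $\eta$. Lemma \ref{lem:generic} now gives the claim.

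\medskip
It remains to count operations. Running the programs for the $z_i$ modulo $(\y)^{e+1}$ gives their coefficients in $\y$. Reduce the monomials of degree at most $(n+1)e$ by \eqref{deformed}, in order of increasing degree. This gives the multiplication matrix, which has size $(e+1)^n$ and entries of degree $O(ne)$ in $\mu,\theta$.

Berkowitz's algorithm \cite{Ber} then produces the $(nd)^{O(n)}$ coefficients of $\chi$. Each is given by a division-free program of length $L^{O(1)}(nd)^{O(n)}$ in $\x,\boldsymbol\pi,\bb$ and the input constants. Proposition \ref{prop:witness} tells which of them vanish.
\end{proof}

\subsection{A decision method over the integers}

Here $\Sigma$ is autonomous and $\Bbbk=\C$. We have to remove two generic choices, that of the pair $(z_0,\z)$ and that of the point $\bb$.

Let $u_1,\dots,u_N\in U_{n-1}$ be a basis of the $\C$-span of $U_{n-1}$. Extend it by elements of $U_n$ to a basis $u_1,\dots,u_{N'}$ of the span of $U_n$. Then $N'\le(e+1)^n$. These bases are found in time $L^{O(1)}(nd)^{O(n)}$ by differentiating and extracting a basis $n$ times.

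For $S\subseteq\{1,\dots,n\}$ and positive integers $\alpha,\beta$, define
\[
\z^{S,\alpha}=\Big((y_l)_{l\in S},\ \Big(\frac1\eps\sum_{k=1}^N\alpha^{ik}u_k\Big)_{1\le i\le n-|S|}\Big),\qquad
z_0^\beta=\sum_{l=1}^n\beta^ly_l+\frac1\eps\sum_{k=1}^{N'}\beta^{n+k}u_k .
\]
Call $S$ \emph{admissible} if, for some $\alpha\le n^2N+1$, the tuple $\z^{S,\alpha}$ is a frame and $(z_0^\beta,\z^{S,\alpha})$ is accepted for every $\beta\le e^n(n+N')$.

\begin{lemma}\label{lem:list}
An admissible set exists if and only if $\Sigma$ is integrable. In that case the largest size of an admissible set is $\dim\V_\infty$.
\end{lemma}

\begin{proof}
Let $S$ be admissible. The frame has at most $e^n$ valuations, so one of them satisfies $v(z_0^\beta)\ge0$ for $n+N'$ values of $\beta$. Inverting a Vandermonde matrix gives $A_n\subseteq\cO_v$. By Proposition \ref{prop:key}(i), $W_v\subseteq\V_\infty$. The coordinates $y_l$ with $l\in S$ are algebraically independent on $W_v$, so $\dim\V_\infty\ge|S|$.

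Conversely, let $W$ be a component of $\V_\infty$, and write $W=W_v$ with $v$ a Rees valuation of $I_\infty$. Choose a transcendence basis $(y_l)_{l\in S}$ of $\C(W)$, and put $c=n-|S|$. By Proposition \ref{prop:key}(ii), the differentials $\omega_k$ of the residues of $u_k/\eps$, for $k\le N$, span the $c$-dimensional space $\Omega_{\kappa_v/\C(W)}$.

We now use an argument of Gabizon and Raz \cite{GR}. The exterior product of the vectors $\sum_k\alpha^{ik}\omega_k$, for $1\le i\le c$, equals
\[
\sum_{k_1<\dots<k_c}\det(\alpha^{ik_j})_{i,j}\ \omega_{k_1}\wedge\dots\wedge\omega_{k_c}.
\]
The determinant has degree $\sum_jjk_j\le n^2N$ in $\alpha$. The basis chosen greedily from $k=N$ downwards dominates every other basis index by index, so it gives the only term of highest degree. The sum is therefore nonzero for some $\alpha\le n^2N+1$. For this $\alpha$, the tuple $\z^{S,\alpha}$ is a frame and $v$ is one of its valuations. Since $A_n\subseteq\cO_v$, all the pairs are accepted.
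\end{proof}

To remove the second choice, we move a line until it meets the hypersurface $Q=0$ in as many transversal points as possible. The use of real geometry to drive such a search is due to Chistov; see for instance \cite{Chi}.

\begin{proposition}\label{prop:accept}
Let $z_0,\dots,z_n\in\Z[\y]+\eps^{-1}\Z[\y]$ have degree at most $e$ in $\y$ and bit size at most $\tau$, and let $\z$ be a frame. Whether $(z_0,\z)$ is accepted can be decided deterministically in time $\tau^{O(1)}(ne)^{O(n)}$.
\end{proposition}

\begin{proof}
Put $Z=(z_0,\dots,z_n)$ and $Y=\{Q_0=0\}\subseteq\C^{n+1}$. We first find a point outside $Y$.

For $p,q\in\C^{n+1}$ let $G_{p,q}=Z(\y,\eps)-p-\eps q$, and let $J_q$ be its Jacobian determinant with respect to $(\y,\eps)$. As a polynomial in $\y,\eps^{-1},q$, the determinant $J_q$ is nonzero, because the coefficient of $q_0$ is $\pm\det(\partial\z/\partial\y)$. A zero of $G_{p,q}$ is \emph{regular} if $\eps\ne0$ and $J_q\ne0$. Let $\nu(p,q)$ be the number of regular zeros. They correspond to the solutions of
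\begin{equation}\label{regular}
G_{p,q}=0,\qquad t_1\eps=1,\qquad t_2J_q=1,
\end{equation}
which is a polynomial system once $\eps^{-1}$ is replaced by $t_1$. Let $\Delta=(ne)^{O(n)}$ be the product of the degrees of these equations in all the variables, including $p$ and $q$. Then $\nu\le\Delta$. By (R1) we can compute $\nu(p,q)$ when $p$ and $q$ have coordinates in $\Q(\sqrt{-1})$. Let $\Gamma=\{0,\dots,\Delta\}^{2n+2}$.

\medskip\noindent\textbf{Claim 1.} \emph{From $(p,q)$ with coordinates in $\Q(\sqrt{-1})$ we can compute $(p^*,q^*)\in\Gamma$ with $\nu(p^*,q^*)\ge\nu(p,q)$.}

\medskip\noindent\emph{Proof of Claim 1.}
Let one coordinate of $(p,q)$ vary. Then \eqref{regular} defines a smooth closed affine curve, possibly empty, of degree at most $\Delta$. It is \'etale over the line of that coordinate. Its fibres have the largest possible cardinality, except over the images of its places at infinity, of which there are at most $\Delta$. So one of the values $0,\dots,\Delta$ maximizes $\nu$ on this line. Treat the coordinates in turn.

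\medskip\noindent\textbf{Claim 2.} \emph{From $(p,q)\in\Gamma$ we can either certify that $p\notin Y$, or compute $(p',q')$ with coordinates in $\Q(\sqrt{-1})$ and $\nu(p',q')>\nu(p,q)$.}

\medskip\noindent\emph{Proof of Claim 2.}
By (R1), the solutions of \eqref{regular} have norm at most $H=2^{\tau(ne)^{O(n)}}$. So at a regular zero we have $|\eps|,|J_q|\ge1/H$. The inverse Jacobian matrix there is bounded by $2^{\tau(ne)^{O(n)}}$, and so are the first two derivatives of $G_{p,q}$ within distance $1/(2H)$.

The quantitative inverse function theorem then gives a number $\rho=2^{-\tau(ne)^{O(n)}}$, depending only on $\tau,n,e$, with the following property. If $\|(p',q')-(p,q)\|<\rho$, then $G_{p',q'}$ has at least $\nu(p,q)$ regular zeros with $|\eps|>\rho$.

Let $\mathcal U$ be the set of $(\y,\eps,q')$ such that, with $p':=Z(\y,\eps)-\eps q'$,
\[
0<|\eps|<\rho,\qquad\|(p',q')-(p,q)\|<\rho,\qquad J_{q'}(\y,\eps)\ne0 .
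\]
After clearing denominators, these are strict inequalities of degree $O(ne)$ in $4n+4$ real variables. Apply (R2).

If $p\in Y$, the first two conditions define a nonempty open set by Lemma \ref{lem:Q}, and the third only removes a hypersurface. So $\mathcal U=\emptyset$ certifies $p\notin Y$. Otherwise we obtain a point of $\mathcal U$. It gives a regular zero of $G_{p',q'}$ with $|\eps|<\rho$, whence $\nu(p',q')>\nu(p,q)$.

\medskip
Start anywhere in $\Gamma$ and alternate Claims 2 and 1. After at most $\Delta+1$ rounds we have an integer point $p=(p_0,\dots,p_n)\notin Y$. Each round starts in $\Gamma$, so bit sizes do not accumulate.

Let $Y'\subseteq\C^n$ be the image of $Y$ under the projection that forgets $T_0$. If $Q_0$ involves $T_0$, then $Y'$ is dense. If not, $Y'$ is closed and does not contain $(p_1,\dots,p_n)$. By Lemma \ref{lem:Q} and compactness, the pair is accepted if and only if
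\[
\forall\delta>0\ \ \exists A\ \ \forall\delta'>0\ \ \exists(\y,\eps):\quad 0<|\eps|<\delta',\quad|z_0|^2\le A,\quad\sum_{i=1}^n|z_i-p_i|^2\le\delta .
\]
The blocks have sizes $1,1,1$ and $2n+2$, so Proposition \ref{prop:real} decides this sentence within the stated time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decision}(b)]
There are $(nd)^{O(n)}$ triples $(S,\alpha,\beta)$, and the corresponding polynomials have bit size $L^{O(1)}(nd)^{O(n)}$. Recognize the frames by expanding their Jacobian determinants. Then apply Proposition \ref{prop:accept} and Lemma \ref{lem:list}.
\end{proof}

\subsection{Reduction to approximate satisfiability}

An instance of \emph{approximate polynomial satisfiability} \cite{GSS} is a list of integer polynomials given by straight-line programs. It is positive if they all tend to $0$ along some sequence of complex points. This problem lies in the counting hierarchy \cite{BSTW,AHPS}. It also lies in $\exists\R$, the class of problems reducible in polynomial time to the existential theory of the reals \cite{BSTW}. Indeed, by Proposition \ref{prop:real} the infimum of the sum of the squared moduli is either $0$ or larger than $2^{-2^{L^{O(1)}}}$, a threshold that repeated squaring can express.

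\begin{proof}[Proof of Theorem \ref{thm:decision}(c)]
Take $d=2^L$, and let $M>e^n$ be a power of two with $\log M=L^{O(1)}$. In \eqref{generic} substitute $\eps^{-1}=t^M$. For $\omega=(\boldsymbol\pi,\x^0,\bb)$, let $\Phi(\omega)$ be the list of polynomials
\[
t',\qquad tt'-1,\qquad t'z_0,\qquad z_i-b_i\ \ (1\le i\le n),\qquad x_j-x_j^0\ \ (1\le j\le m)
\]
in the variables $\x,\y,t,t'$. It has a program of length $L^{O(1)}$. Choose $\boldsymbol\pi$ as in Lemma \ref{lem:generic}.

Suppose that $\Sigma$ is integrable. Then $Q_0$ involves $T_0$, so for generic $(\x^0,\bb)$ it has a zero $(\x^0,w,\bb)$. Take a sequence as in Lemma \ref{lem:Q}, choose $t$ with $t^M=1/\eps$, and put $t'=1/t$. This shows that $\Phi(\omega)$ is positive.

Suppose that $\Sigma$ is not integrable. Then $Q=Q_0+\eps Q_1$, with $Q_0$ free of $T_0$ and $\deg_{T_0}Q_1<M$. If $\Phi(\omega)$ tends to zero along a sequence, then $t\to\infty$ and $z_0/t\to0$, so $t^{-M}Q_1\to0$. This forces $Q_0(\x^0,\bb)=0$, which fails for generic $(\x^0,\bb)$.

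Thus $\Phi(\omega)$ gives the correct answer for a Euclidean dense set of real vectors $\omega$. We fix one vector by the method of fast-growing sequences (compare \cite{Koi}). Introduce real variables for the nodes of the program. The positivity of $\Phi(\omega)$ is then a formula $\forall\delta>0\ \exists\cdots$ of degree two and size $L^{O(1)}$. By Proposition \ref{prop:real}, it depends only on the signs of finitely many nonzero integer polynomials in $\omega$, of degree at most $E$ and with coefficients bounded by $2^E$. Here $E=2^{L^{O(1)}}$ may be taken to be a power of two.

Put $\omega_1=2^{2E}$ and $\omega_{j+1}=\omega_j^{2E}$. The substitution $X_j=X^{(2E)^{j-1}}$ keeps the monomials of these polynomials distinct, so by Cauchy's root bound none of them vanishes at $\omega$. The answer is therefore constant near $\omega$, and by density it is correct at $\omega$. This vector is computed by $L^{O(1)}$ squarings.
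\end{proof}

\subsection{The degree of $\V_\infty$ and optimality}

\begin{proposition}\label{prop:degree}
Let $\Sigma$ be autonomous and $1\le c\le n$. The degrees of the components of $\V_\infty$ of codimension $c$ add up to at most $((c+1)d)^c$.
\end{proposition}

\begin{proof}
For each such component $W$ choose a Rees valuation $v_W$ of $I_\infty$ with centre $W$. Take generic linear forms $\ell=(\ell_1,\dots,\ell_{n-c})$, so that $[\C(W):\C(\ell)]=\deg W$ for every $W$. Take also generic linear combinations $h_1,\dots,h_c$ of $U_{c-1}$.

By Proposition \ref{prop:key}(ii) and the Jacobian criterion, the residues of the $h_i/\eps$ at $v_W$ are algebraically independent over $\C(W)$. So each $v_W$ is a valuation of the frame $\z=(\ell,h_1/\eps,\dots,h_c/\eps)$, and its residue degree over $\C(\bar\z)$ is at least $\deg W$. The residue degrees add up to at most $[\K:\C(\z,\eps)]$ by \cite[II.8.5]{Neu}. By \eqref{bezout}, this is at most $e_{c-1}^c$.
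\end{proof}

For the lower bounds, we use one identity between rational functions to make $k$ independent choices, each among $k+1$ values. Partial fractions serve a similar purpose in the lookup arguments of \cite{Hab}.

Let $w_{ij}$, for $1\le i,j\le k$, and $w$ be integers, and put $w_{i0}=0$. Consider the quadratic ordinary system in the $5k+1$ unknowns $t,r_j,p_j,\alpha_j,q_j,\beta_j$ $(1\le j\le k)$ given by
\begin{gather}
t'=1,\quad r_j'=-r_j^2,\quad p_j'=-p_j^2,\quad\alpha_j'=0,\quad(t-j)p_j=1,\quad\sum_ir_i=\sum_j\alpha_jp_j,\label{choice}\\
q_j'=-p_jq_j,\quad\beta_j'=0,\quad\sum_{i,j}w_{ij}r_ip_j=\sum_j(q_j+\beta_j)p_j,\quad\sum_j(t-j)q_j=w.\label{weight}
\end{gather}

\begin{lemma}\label{lem:encode}
This system is integrable if and only if there is a map $\phi:\{1,\dots,k\}\to\{0,\dots,k\}$ with $\sum_iw_{i\phi(i)}=w$.
\end{lemma}

\begin{proof}
Use $t$ as the independent variable. A solution of \eqref{choice} has $p_j=1/(t-j)$. Each $r_i$ is either $0$, in which case we put $\phi(i)=0$, or of the form $1/(t-c_i)$. The residues of the $r_i$ cannot cancel, so the last equation of \eqref{choice} forces $c_i\in\{1,\dots,k\}$, and we put $\phi(i)=c_i$. Every map $\phi$ occurs, with $\alpha_j=\#\phi^{-1}(j)$.

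In \eqref{weight}, the differential equations say that $q_j=\gamma_j/(t-j)$ and that $\gamma_j,\beta_j$ are constants. The function $\sum w_{ij}r_ip_j$ vanishes at infinity, and its poles lie in $\{1,\dots,k\}$ and have order at most two. The first constraint of \eqref{weight} is its partial fraction expansion. It has a unique solution, in which $\gamma_j=\sum_{\phi(i)=j}w_{ij}$. The last constraint reads $\sum_j\gamma_j=w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By ETH and the sparsification lemma \cite{IPZ}, there is $c_0>0$ such that 3-CNF formulas with $N$ variables and clauses in total cannot be decided in time $O(2^{c_0N})$. The standard reduction turns such a formula into a subset sum instance with at most $2N$ integers of $O(N)$ bits and a target $w$.

We group the items into blocks of logarithmic size, a standard device for bounds of this type (compare \cite{LMS}). Let $l$ be minimal such that $k=2^l-1$ satisfies $kl\ge2N$. Then $kl=O(N)$. Pad the instance with zeros and split it into $k$ blocks of $l$ items. Let $w_{ij}$ be the sum of the subset of the $i$th block whose characteristic vector is the binary expansion of $j$.

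By Lemma \ref{lem:encode}, the system \eqref{choice}--\eqref{weight} is integrable exactly when the formula is satisfiable. It has $m=1$, $d=2$, $L=N^{O(1)}$ and $n\log(2n)=O(N)$. An algorithm with running time $L^{O(1)}(2n)^{cn}$ would therefore decide the formula in time $N^{O(1)}2^{O(cN)}$. This is impossible for small $c$.
\end{proof}

\begin{remark}\label{rem:components}
Add to \eqref{choice} the unknowns $c_1,\dots,c_k$, with $c_i'=0$ and $c_i^d=1$. The resulting system has $n=4k+1$ unknowns and degree $d$. By Lemma \ref{lem:basic} and the proof of Lemma \ref{lem:encode}, its variety $\V_\infty$ consists of $((k+1)d)^k$ distinct irreducible curves, one for each choice of $\phi$ and of the $c_i$. So the order $(nd)^{O(n)}$ in Proposition \ref{prop:degree} is attained. In particular, for $d=2$ the variety $\V_\infty$ can have $n^{\Omega(n)}$ components, although the variety of constraints has at most $2^n$.
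\end{remark}

\end{document}
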